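\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{Countable Random Sets: A Short Proof of Uniqueness in Law}

\begin{abstract}
Herriger proved that the law of a constructive countable random set in a separable metric space is determined by the probabilities of hitting closed sets. We give a short, self-contained proof of all three parts of his theorem. It replaces the approximation theory of hitting functions by a single finite measure.

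An example shows that the additional hypothesis in the second part cannot be omitted. The last section contains a short proof of the companion theorem for $\sigma$-finite countable random sets.

\vspace{2mm}
\noindent Keywords: Constructiveness; control measures; countable random sets; hitting functions; point processes; uniqueness in law

\vspace{2mm}
\noindent 2020 Mathematics Subject Classification: Primary 60G55; 60D05. Secondary 28C15
\end{abstract}

\subsection{Introduction}

Fix a measurable space $(S,\cS)$ and a probability space $(\Omega,\mathcal{F},P)$. We work in the setting of Kingman \cite{kingman} and Herriger \cite{herriger}. Write $C(S)$ for the family of at most countable subsets of $S$, put $N_A(M):=|M\cap A|$ for $M\in C(S)$, and equip $C(S)$ with the $\sigma$-field $\mathcal{C}(\cS):=\sigma(N_A\,|\,A\in\cS)$. A measurable map $\pi:\Omega\to C(S)$ is a \emph{countable random set} (cr-set), and it is \emph{finite} if all its values are finite sets. Its law is denoted by $P_\pi$, and its \emph{hitting function} by
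\[ T_\pi(A):=P(\pi\cap A\neq\emptyset),\qquad A\in\cS. \]
For two cr-sets $\pi_1,\pi_2$ we abbreviate $T_{\pi_i}$ to $T_i$.

The idea of recovering a law from the hitting probabilities of a small class of sets goes back to R\'enyi \cite{renyi} for Poisson processes and to M\"onch \cite{moench} for simple point processes. Both assume that bounded sets contain only finitely many points. Herriger replaced this assumption by the following one, which admits even dense random sets. On separable metric spaces it amounts to Kendall's constructive countability \cite{kendall}, see \cite[Theorem 1.8]{herriger}.

\begin{definition}
A cr-set $\pi$ is \emph{constructive} if there are finite cr-sets $\tau_1,\tau_2,\ldots$ such that $\pi(\omega)=\bigcup_{k\in\N}\tau_k(\omega)$ for every $\omega\in\Omega$.
\end{definition}

Our subject is the main uniqueness theorem of \cite{herriger}, which is Theorem 1.6 there.

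\begin{theorem}\label{main} {\bf (Herriger)}
Let $\pi_1,\pi_2$ be cr-sets in a separable metric space $S$ with Borel $\sigma$-field $\cS$, and let $\pi_2$ be constructive. Each of the following conditions implies $P_{\pi_1}=P_{\pi_2}$.
\begin{itemize}
\item[a)] $T_1=T_2$ on the closed sets, and $\pi_1$ is constructive.
\item[b)] $T_1=T_2$ on the closed sets, and $T_1(A)=0$ for every $A\in\cS$ with $T_2(A)=0$.
\item[c)] $T_1=T_2$ on the $G_\delta$-sets.
\end{itemize}
\end{theorem}

The difficulty is that a hitting function need be neither additive nor continuous from above. The original proof, which is the only earlier one we know, therefore develops a regularity theory for such functions \cite[Section 5]{herriger}. It establishes continuity for finite cr-sets, proves a two-sided approximation theorem for continuous hitting functions, combines the approximations belonging to the different $\tau_k$, and derives a supremum formula for $T_\pi$. The passage from hitting functions to laws rests on Leadbetter's dissecting systems and on self-dissecting families of sets \cite[Sections 2 and 3]{herriger}.

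We keep Herriger's plan of approximating by closed sets from within and, in c), by $G_\delta$-sets from outside. The simplification comes from observing that this plan only requires knowledge of the \emph{null sets} of $T_\pi$, and that these are exactly the null sets of the finite measure
\begin{equation}\label{control}
\nu(A):=\sum_{k\in\N}2^{-k}\,E\left(\frac{|\tau_k\cap A|}{1+|\tau_k|}\right),\qquad A\in\cS.
\end{equation}
The ordinary regularity of $\nu$ then takes the place of all four steps, and a), b) and c) are settled together. Dissecting systems give way to one set identity. Section 2 contains this identity and the regularity statement, both with proofs, and Theorem \ref{main} is proved in Section 3. No result of \cite{herriger} is used.

Control measures of this kind are not new. Tsirelson \cite[Lemma 1.4]{tsirelson} describes the null sets of a random dense subset $\{Y_1,Y_2,\ldots\}$ of $(0,1)$ by the measure $\sum_n n^{-2}P(Y_n\in\cdot\,)$, and the supporting measures of random measures \cite{kallenberg2} serve the same purpose. The normalisation in (\ref{control}) spares us a measurable enumeration, and hence a selection theorem.

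It is natural to ask whether agreement on closed sets is enough by itself when only $\pi_2$ is constructive. The answer is negative.

\begin{example}\label{example} {\bf (Closed Sets Alone Do Not Suffice)}
On $S=[0,1]$ there are a cr-set $\pi_1$ and a constructive cr-set $\pi_2$ such that $T_1=T_2$ on the closed sets, while $T_1(L)=1$ and $T_2(L)=0$ for some $G_\delta$-set $L$.
\end{example}

The construction is given at the end of Section 3.

Herriger also extended M\"onch's theorem to state spaces without a topology \cite[Theorem 1.3]{herriger}, again by means of his approximation theorem. In Section 4 we obtain this result from the set identity and the monotone class theorem. Let $\Delta$ be the diagonal of $S\times S$, and say that $\pi$ is \emph{$\sigma$-finite on} $\cR\subseteq\cS$ if $S$ is covered by countably many $R\in\cR$ for which $\pi\cap R$ is finite.

\begin{theorem}\label{ring} {\bf (Herriger)}
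Assume that $\Delta\in\cS\otimes\cS$ and that the ring $\cR$ generates $\cS$. Let $\pi_1,\pi_2$ be cr-sets, of which $\pi_1$ is $\sigma$-finite on $\cR$. If $T_1=T_2$ on $\cR$, then $P_{\pi_1}=P_{\pi_2}$.
\end{theorem}

\subsection{Counting Points and Approximating Borel Sets}

Both lemmas of this section are elementary, and we claim no novelty for them. The first is a form of the familiar fact behind the theorems of R\'enyi and M\"onch that points can be counted by recording hits.

We say that a countable family $\cU\subseteq\cS$ \emph{splits} $S$ if for any distinct $x_1,\ldots,x_k\in S$ there are pairwise disjoint $U_1,\ldots,U_k\in\cU$ with $x_j\in U_j$ for all $j$. Any countable base of a separable metric space has this property. For Theorem \ref{main} only the case $\cR=\cS$ of the lemma is needed.

\begin{lemma}\label{count}
Let $\cU$ split $S$, and let $\cR\subseteq\cS$ be a ring with $A\cap U\in\cR$ for all $A\in\cR$ and $U\in\cU$. If two cr-sets satisfy $T_1=T_2$ on $\cR$, then their laws agree on $\sigma(N_A\,|\,A\in\cR)$.
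\end{lemma}

\begin{proof}[\normalfont\bfseries Proof]
The laws agree on the events $\{N_A=0\}$, $A\in\cR$. These form a $\cap$-stable system, because $\cR$ is closed under finite unions. By the uniqueness theorem for probability measures \cite[Lemma 1.17]{kallenberg}, the laws agree on the $\sigma$-field generated by this system. For $A\in\cR$ and $k\in\N$, that $\sigma$-field contains
\[ \{N_A\geq k\}=\bigcup_{(U_1,\ldots,U_k)}\ \bigcap_{j=1}^k\{N_{A\cap U_j}\neq0\}, \]
where the union runs over the countably many $k$-tuples of pairwise disjoint members of $\cU$.
\end{proof}

The second lemma is the textbook regularity of finite Borel measures \cite[Theorem 1.1]{billingsley}. We include the proof for completeness.

\begin{lemma}\label{regular}
Let $\nu$ be a finite Borel measure on a metric space. Every Borel set $A$ contains an $F_\sigma$-set $K$ with $\nu(A\setminus K)=0$.
\end{lemma}

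\begin{proof}[\normalfont\bfseries Proof]
Let $\mathcal{A}$ be the class of Borel sets with this property. It is closed under countable unions, and it contains the open and the closed sets, since these are $F_\sigma$. It is also closed under countable intersections. Indeed, let $A=\bigcap_n A_n$ with $A_n\in\mathcal{A}$. As $\nu$ is finite, there are closed sets $F_{m,n}\subseteq A_n$ with $\nu(A_n\setminus F_{m,n})\leq2^{-m-n}$ for $m,n\in\N$. Then $K:=\bigcup_m\bigcap_n F_{m,n}$ is an $F_\sigma$-subset of $A$, and $\nu(A\setminus K)\leq2^{-m}$ for every $m$. Hence $\{A\,|\,A,A^c\in\mathcal{A}\}$ is a $\sigma$-field containing the open sets.
\end{proof}

\subsection{Control Measures and Uniqueness in Law}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{main}]
Choose finite cr-sets $\tau_1,\tau_2,\ldots$ whose union is $\pi_1\cup\pi_2$ in case a), and $\pi_2$ in cases b) and c). Define $\nu$ by (\ref{control}). By monotone convergence $\nu$ is a measure, and $\nu(S)\leq1$. Moreover, $\nu(B)=0$ holds if and only if almost surely no $\tau_k$ meets $B$. We claim that for $B\in\cS$
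\begin{equation}\label{null}
\nu(B)=0\quad\Longrightarrow\quad T_1(B)=T_2(B)=0.
\end{equation}
The choice of the $\tau_k$ gives this for $T_2$ in all cases, and for $T_1$ in case a). In case b), the statement for $T_1$ follows by hypothesis. In case c), Lemma \ref{regular} applied to $B^c$ yields a $G_\delta$-set $L\supseteq B$ with $\nu(L)=\nu(B)=0$, so that $T_1(B)\leq T_1(L)=T_2(L)=0$.

Now let $A\in\cS$. By Lemma \ref{regular} there are closed sets $F_1\subseteq F_2\subseteq\cdots\subseteq A$ such that $A\setminus\bigcup_nF_n$ is $\nu$-null. By (\ref{null}), both cr-sets almost surely miss this remainder. So the events $\{\pi_i\cap F_n\neq\emptyset\}$ increase to $\{\pi_i\cap A\neq\emptyset\}$ up to a null event. Closed sets are $G_\delta$, so $T_1(F_n)=T_2(F_n)$ in all three cases, and therefore
\[ T_1(A)=\lim_{n\to\infty}T_1(F_n)=\lim_{n\to\infty}T_2(F_n)=T_2(A). \]
Lemma \ref{count}, with $\cR=\cS$ and a countable base $\cU$, gives $P_{\pi_1}=P_{\pi_2}$.
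\end{proof}

\bigskip
\noindent{\bf Discussion of Example \ref{example}.}

\smallskip
\noindent Let $\pi_2:=\{X_1,X_2,\ldots\}$, where the $X_n$ are independent and uniform on $[0,1]$. This is a cr-set, since $N_A(\pi_2)$ is the number of $n$ with $X_n\in A\setminus\{X_1,\ldots,X_{n-1}\}$, and it is constructive. Its hitting function is $0$ on Lebesgue null sets and $1$ on all other Borel sets.

Let $\cI$ be the $\sigma$-ideal of Borel sets that are both Lebesgue null and meagre. We construct a cr-set $\pi_1$ whose hitting function is $0$ on $\cI$ and $1$ elsewhere, using the standard zero-one measure of a countably complete filter. For $A\in\cS$ put
\[ D_A:=\begin{cases}\{N_A=0\}&\text{if }A\in\cI,\\ \{N_A=\infty\}&\text{if }A\notin\cI,\end{cases} \]
and call a subset of $C(S)$ \emph{large} if it contains $\bigcap_nD_{A_n}$ for some sequence $A_n\in\cS$. Such an intersection is never empty. To see this, let $Z\in\cI$ be the union of those $A_n$ that lie in $\cI$. For each remaining $n$ the set $A_n\setminus Z$ is not in $\cI$, so it has a countably infinite subset. The union of these subsets belongs to every $D_{A_n}$.

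Thus large sets are non-empty, and countable intersections of large sets are large. It follows that the large sets and their complements form a $\sigma$-field, on which we obtain a probability measure $Q$ by assigning mass $1$ to the former and $0$ to the latter. This $\sigma$-field contains $\mathcal{C}(\cS)$, because each $N_A$ is constant on the large set $D_A$. The identity map of $(C(S),\mathcal{C}(\cS),Q)$ is the required $\pi_1$. Passing to a product, we may realise $\pi_1$ and $\pi_2$ on one probability space.

A closed null set is nowhere dense, so $T_1=T_2$ on the closed sets. On the other hand, the rationals of $[0,1]$ lie in a Lebesgue null $G_\delta$-set $L$, which is not meagre by Baire's theorem. Hence $T_1(L)=1$ and $T_2(L)=0$.

\subsection{Rings and $\sigma$-Finiteness}

In Theorem \ref{ring} nothing is assumed about the finiteness of $\pi_2$. Lemma \ref{count} lets us transfer finiteness from $\pi_1$ to $\pi_2$ at the outset, after which no approximation theorem is needed.

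\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{ring}]
We first find a splitting family. The sets $R\times S$ and $S\times R$ with $R\in\cR$ generate $\cS\otimes\cS$, and each member of a generated $\sigma$-field lies in the $\sigma$-field generated by countably many of the generators \cite[\S5, Theorem D]{halmos}. So there is a countable $\cE\subseteq\cR$ with $\Delta\in\sigma(E\times S,\,S\times E\,|\,E\in\cE)$.

For $x\neq y$ the set $\Delta$ contains exactly one of $(x,x)$ and $(x,y)$. The sets containing both or neither form a $\sigma$-field, so one of these generators also contains exactly one of the two pairs. Hence some $E\in\cE$ contains exactly one of $x$ and $y$. Finitely many distinct points therefore lie in different cells of the partition induced by some finite part of $\cE$. Thus the countable field $\cU$ generated by $\cE$ splits $S$.

The class $\mathcal{G}:=\{A\in\cS\,|\,A\cap R\in\cR\text{ for all }R\in\cR\}$ is a field containing $\cR$, and so it contains $\cU$. By Lemma \ref{count}, $|\pi_1\cap R|$ and $|\pi_2\cap R|$ have the same law for each $R\in\cR$. Choose sets $R_n\in\cR$ increasing to $S$ with $\pi_1\cap R_n$ finite. Then $\pi_2\cap R_n$ is almost surely finite as well.

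Fix $n$. If $A_m\in\cS$ increases or decreases to $A$, then by finiteness, almost surely $\pi_i\cap R_n\cap A_m=\pi_i\cap R_n\cap A$ for all large $m$. By dominated convergence,
\[ \{A\in\cS\,|\,T_1(A\cap R_n)=T_2(A\cap R_n)\} \]
is a monotone class. It contains the field $\mathcal{G}$, and hence $\sigma(\mathcal{G})=\cS$ by the monotone class theorem \cite[\S6, Theorem B]{halmos}. Letting $n\to\infty$ gives $T_1=T_2$ on $\cS$. Lemma \ref{count}, with $\cS$ in place of $\cR$, completes the proof.
\end{proof}

\end{document}
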